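\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\gG}{\mathfrak g}
\newcommand{\oG}{\overline G}
\newcommand{\tG}{\widetilde G}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tD}{\widetilde\Delta}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Det}{Det}
\newcommand{\head}[1]{\bigskip\textbf{#1}\par\nobreak\smallskip}
\newcommand{\st}[1]{\smallskip\textbf{#1:}}
\newcommand{\rf}[1]{\par\hangindent=1.6cm\makebox[1.6cm][l]{[#1]}\ignorespaces}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{On the reduced Whitehead groups of Iwasawa algebras}}

\head{Introduction}

The aim of this paper is to prove the uniqueness assertion in the main conjecture of equivariant Iwasawa theory. Let $p$ be an odd prime, and let $G$ be a profinite group with a finite normal subgroup $H$ such that $G/H\cong\Zp^d$. The total ring of fractions $Q(G)$ of the Iwasawa algebra $\Lambda(G)=\Zp[[G]]$ is semisimple. Characteristic elements and noncommutative $p$-adic $L$-functions belong to $K_1(Q(G))$, but $L$-values only prescribe their reduced norms. The ambiguity is the kernel $SK_1(Q(G))$ of the reduced norm. We will show the following (Thm.\ 4.2 and Prop.\ 5.1).

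\begin{quote}
\emph{If $d\le 2$ then $SK_1(Q(G))=0$. For every $d\ge 3$ there is a group $G$ with $SK_1(Q(G))\ne 0$.}
\end{quote}

The case $d=1$ is the uniqueness problem raised by Ritter and Weiss in [RW1] Remark E. Assuming the vanishing of Iwasawa's $\mu$-invariant, they ([RW3]) and Kakde ([Kak]) proved the main conjecture for totally real fields except for its uniqueness assertion. This exception can now be dropped (Cor.\ 4.4). For $d=1$ the simple components of $Q(G)$ have centres of cohomological dimension three, and our theorem confirms for these algebras a general conjecture of Suslin ([Sus]). For $d=2$, the case which arises over imaginary quadratic fields, the cohomological dimension is four and that conjecture makes no prediction of vanishing.

The essential components of $Q(G)$ are the skew fields of fractions of (iterated) skew power series rings $\Delta$ over cyclotomic rings of integers. In section 1 we use the short exact sequence of Schneider and Venjakob ([SV]) to see that every class of reduced norm one comes from a unit of $\Delta$. The ring $\Delta$ is also a quotient of an Iwasawa algebra, and the idea of the proof is to lift the unit and to apply the integral logarithm of Oliver and Taylor. This turns the norm one condition into a linear distribution relation for measures on conjugacy classes. In section 2 we find that the solutions of this relation are governed by logarithmic derivatives of power series in characteristic $p$. In section 3 we show that all solutions come from commutators with a prime element $\Pi$ of $\Delta$. The result is an exact formula for $SK_1(\Delta)$ (Thm.\ 3.4). This group is infinite in general, but it dies once $\Pi$ is inverted. Section 4 contains the passage to arbitrary groups and the application to the main conjecture, and section 5 the examples in higher dimensions. We do not treat the prime $2$.

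For $d=1$ the vanishing was known in special cases, for instance if all Schur indices are squarefree ([Wan]); for groups with an abelian Sylow $p$-subgroup see [JN]. Reduction steps and the structure of the relevant skew fields are due to Ritter and Weiss ([RW2]) and to Lau ([La1], [La2]). The reduction in section 4 follows the same lines, but we carry it out in full because we need it for $d=2$ as well. Forr\'as ([Fo1]) describes the simple components by skew power series rings, and in [Fo2] he studies $Q(G)$ for higher $d$. The work closest to ours is [RW4], where Ritter and Weiss set out, for $d=1$, to write units of norm one as products of commutators step by step along the $\Pi$-adic filtration. Their argument is left unfinished. The order $\Delta$, the use of the localization sequence, and the commutators with $\Pi$ all appear there.

\head{0. Notations and reminders}

Throughout, $p$ is odd, $\OO$ is the ring of integers in a finite unramified extension of $\Qp$, $k$ is its residue field, and $\varphi$ is its Frobenius automorphism. We put $[x,g]:=xgx^{-1}g^{-1}$, and $\langle\ldots\rangle$ denotes the closed subgroup generated by the listed elements. Modules are finitely generated left modules. All our rings are semilocal, so every class in $K_1$ is represented by a unit.

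Let $A$ be a finite dimensional semisimple algebra over a field $E$ of characteristic zero. The kernel $SK_1(A)$ of the reduced norm on $K_1(A)$ is Morita invariant and has finite exponent (cf.\ [Dra] \S23). It is also the kernel of $K_1(A)\to K_1(A\otimes_EE')$ for any algebraically closed field $E'\supseteq E$. Hence it is respected by induction and restriction between such algebras, and its elements have determinant one in any representation of $A$ over an extension field of $E$. If $E=\Qp$ then $SK_1(A)=0$ ([NM]).

Let $R$ be a power series ring in $d$ variables over $\Zp$ and $E$ its field of fractions. By an \emph{order} we mean an $R$-algebra $\Delta$, finitely generated and torsion free as an $R$-module, such that $Q(\Delta):=E\otimes_R\Delta$ is semisimple. We define $SK_1(\Delta)$ to be the preimage of $SK_1(Q(\Delta))$ in $K_1(\Delta)$.

The groups $G$ of the introduction are exactly the compact $p$-adic Lie groups with open centre. For such a group we choose a central open subgroup $Z_0\cong\Zp^d$ and put $R:=\Lambda(Z_0)$. Then $\Lambda(G)$ is an order, and $Q(G)=Q(\Lambda(G))$.

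For a pro-$p$ group $G$ let $T(G)$ be the module of $\OO$-valued measures on the profinite set of conjugacy classes $[g]$ of $G$. It is a quotient of $\OO[[G]]$, and it carries the continuous operator $\Phi(a[g]):=\varphi(a)[g^p]$. Elements of $T(G)/pT(G)$ and of $T(G)\otimes\Qp/\Zp$ are viewed as measures as well. Representations of $G$ are always assumed to have open kernel and are taken over $\overline{\mathbb Q}_p$. An element of $T(G)[1/p]$ is determined by its traces in the irreducible representations. We need the following results about a finite $p$-group $G$.

(F1) ([Oli] Thm.s 2.8 and 6.2) The logarithm series induces a homomorphism $\log:K_1(\OO[G])\to T(G)[1/p]$ with $\operatorname{tr}\rho(\log w)=\log\det\rho(w)$ for all representations $\rho$. One has $\log w-\frac1p\Phi(\log w)\in T(G)$.

(F2) ([Oli] Cor.\ 7.2 and Thm.\ 7.3) Suppose that $G$ has an abelian normal subgroup with cyclic quotient. Then $SK_1(\OO[G])=0$. The kernel of $\log$, which is the torsion subgroup, consists of the classes of the elements $\epsilon g$ with $g\in G$ and $\epsilon\in\OO$ a root of unity.

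(F3) ([Oli] Thm.\ 12.3) Suppose that $G$ is the kernel of an action of a finite $p$-group $\tG$ on the ring $\OO$, and let $\OO[\tG]^{\rm tw}$ be the twisted group ring. Then $\ind:K_1(\OO[G])\to K_1(\OO[\tG]^{\rm tw})$ is surjective, and $K_1(\OO[G])/SK_1(\OO[G])$ is a cohomologically trivial $\tG/G$-module.

\smallskip
\textit{Remark 0.1:} Let $\tG$ be a pro-$p$ Lie group acting on $\OO$ with open kernel $G$, and suppose that $G$ has a closed abelian normal subgroup with procyclic quotient. Then:

i. a class in $K_1(\OO[[G]])$ whose logarithm vanishes for all finite quotients of $G$ is the class of an element $\epsilon g$;

ii. the map $\res:K_1(\OO[[\tG]]^{\rm tw})\to K_1(\OO[[G]])$ is injective.

Proof: For these rings $K_1$ is the projective limit of the $K_1$ of the finite quotients by powers of the radical ([FK] Prop.\ 1.5.1). So we may assume that the groups are finite (using, for i., the compactness of $G$). Then i.\ is (F2). For ii.\ write an element of the kernel as $\ind(w)$. The composite $\res\circ\ind$ is the norm for the group $\tG/G$. By (F2) and (F3), $w$ therefore is a product of elements $\theta(w')/w'$ with $\theta\in\tG$. These are killed by $\ind$.

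\head{1. Pseudo-null modules}

In this section $d$ is $1$ or $2$, and $\Delta$ is an order with the following two properties.

(a) There is an element $\Pi\in\Delta$ such that $\Pi\Delta=\Delta\Pi$, that $\Pi^e\Delta=p\Delta$ for some $e\ge1$, and that $\Delta/\Pi\Delta$ is a matrix ring over a commutative regular local ring.

(b) If $d=2$ then $\Delta=\Delta'[[t;\sigma,\delta]]$ is a skew power series ring, in the sense of [SV], over a noetherian pseudocompact subring $\Delta'$. Moreover, $\sigma$ is the conjugation by a unit of $\Delta$, and $R\cap\Delta'$ is not a finitely generated $\Zp$-module.

By (a), $\Pi$ is a regular normal element in the Jacobson radical, so $\Delta$ has finite global dimension ([MCR] 7.3.7). Let $\mathcal T$ be the category of $\Delta$-modules which are $R$-torsion. A module is \emph{pseudo-null} if its support in $\operatorname{Spec}R$ has codimension at least two.

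\st{Lemma 1.1} \emph{Every pseudo-null module $M$ has zero class in $K_0(\mathcal T)$.}

Proof: First let $M$ be killed by a power of $p$. By d\'evissage we may assume that it is a module over $\Delta/\Pi\Delta$. The Grothendieck group of these modules is infinite cyclic, by (a). The length of the localization at the prime $pR$ is a nonzero, hence injective, homomorphism from this group to $\mathbb Z$. It vanishes on $M$, and so $[M]=0$.

It remains to consider a nonzero $M$ without $p$-torsion. Then $d=2$, and $M/pM$ is finite, so $M$ is finitely generated over $\Zp$. By [SV] Prop.\ 2.2 and Remark 2.3.i there is an exact sequence
\[
0\longrightarrow\Delta\otimes_{\Delta'}M\longrightarrow\Delta\otimes_{\Delta'}M\longrightarrow M\longrightarrow0 .
\]
By (b), some nonzero element of $R\cap\Delta'$ kills $M$. It is central and therefore kills $\Delta\otimes_{\Delta'}M$ too. So the sequence lies in $\mathcal T$.

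\st{Proposition 1.2} \emph{The map $SK_1(\Delta)\to SK_1(Q(\Delta))$ is surjective.}

Proof: In the quotient of $\mathcal T$ by the pseudo-null modules all objects have finite length, so its Grothendieck group is free. By Lemma 1.1 this group is $K_0(\mathcal T)$. Since $\Delta$ has finite global dimension we have the exact localization sequence ([Qui] \S5)
\[
K_1(\Delta)\longrightarrow K_1(Q(\Delta))\longrightarrow K_0(\mathcal T).
\]
The second map vanishes on the torsion group $SK_1(Q(\Delta))$.

\head{2. A distribution relation}

In this section and the next, $G$ is a pro-$p$ group with a cyclic normal subgroup $P=\langle h\rangle$ of order $p^n>1$ such that $\Gamma:=G/P\cong\Zp^d$, where $d$ is $1$ or $2$. We write $\pr:G\to\Gamma$ for the projection and $Z$ for the centre of $G$. We put
\[
c:=h^{p^{n-1}}\in Z,\qquad \oG:=G/\langle c\rangle,\qquad \nu:=1+c+\ldots+c^{p-1}.
\]
The image of $G$ in $\operatorname{Aut}(P)$ is cyclic of order $p^s$ for some $0\le s<n$. It is generated by $h\mapsto h^q$ with $q:=1+p^{n-s}$, and $Z\cap P=\langle h^{p^s}\rangle$. We choose a basis $\gamma_1,\gamma_2$ of $\Gamma$ such that the character
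\[
\kappa:G\longrightarrow\Gamma\longrightarrow\Zp^\times,\qquad\kappa(\gamma_1)=q,\quad\kappa(\gamma_2)=1,
\]
gives the action on $P$. If $d=1$ then $\gamma_2$ is to be read as $1$. We fix a lift $g_1\in G$ of $\gamma_1$, and we put
\[
\Gamma_i:=\langle\gamma_1^{p^{s-i}},\gamma_2\rangle\qquad\text{for }0\le i\le s .
\]
Thus $\Gamma_s=\Gamma$, and $\Gamma_0$ is the kernel of the action on $P$. In particular $\pr(Z)$ is an open subgroup of $\Gamma_0$.

\st{Lemma 2.1} \emph{i. For $a\in P$ and $g\in G$ we have $(ag)^{p^i}=a^eg^{p^i}$ for some $e\in p^i\Zp^\times$. The map $g\mapsto g^p$ induces an injection from the conjugacy classes of $\oG$ to those of $G$.}

\emph{ii. The conjugacy class of any $g\in G$ is a coset of a subgroup of $P$. Let $p^{l(g)}$ be its cardinality. If $l(g)\ge1$ then $l(g^p)=l(g)-1$.}

Proof: i. We may take $e=1+\kappa(g)+\ldots+\kappa(g)^{p^i-1}$. Two elements with the same $p$-th power have the same image in $\Gamma$. By the formula they differ by a power of $c$. So the map $\oG\to G$ is injective, and it commutes with conjugation.

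ii. Choose $x\in G$ such that $b:=[x,g]\in P$ has maximal order. The class of $g$ lies in $\langle b\rangle g$. It contains the elements $x^jgx^{-j}=b^{1+\kappa(x)+\ldots+\kappa(x)^{j-1}}g$, and these exponents are dense in $\Zp$. If $l(g)\ge1$ then the class is stable under multiplication by $c$. By i., the $p$-th power map from it onto the class of $g^p$ has fibres of size $p$.

We call $l(g)$ the \emph{level} of $g$. It depends only on $gZ$. So it is locally constant, and it is defined on $\oG$ as well. The elements of level zero form the groups $Z$ and $Z/\langle c\rangle$, respectively. In positive level we may identify the conjugacy classes of $G$ with those of $\oG$.

Multiplication by $\nu$ and the operator $\Phi$ on $T(G)$ both factor through $T(\oG)$. They induce maps
\[
N,\Psi:T(\oG)\longrightarrow T(G),\qquad N(a[\bar g])=a\sum_{j=0}^{p-1}[c^jg],\qquad\Psi(a[\bar g])=\varphi(a)[g^p].
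\]
The object of this section is the group
\[
\XX:=\{x\in T(\oG)\otimes\Qp/\Zp\ :\ Nx=\Psi x\}.
\]
Multiplication by $p$ identifies its $p$-torsion subgroup $\XX[p]$ with the group of $k$-valued solutions of the same equation. Let $x=\sum_jx_j$ be the decomposition of $x\in\XX$ according to levels. In positive level $N$ is the multiplication by $p$. So Lemma 2.1.ii gives
\begin{equation}
px_j=\Psi x_{j+1}\qquad\text{for }j\ge1 .
\end{equation}

We write the vector space $V:=\Gamma\otimes\Qp$ multiplicatively. A $k$-valued measure $\mu$ on $V$, i.e., an additive function on the compact open subsets, will be called \emph{homogeneous} if
\[
\mu(U^p)=\mu(U)^p\qquad\text{for all }U,
\]
where $U^p$ is the set of $p$-th powers. A measure on a lattice in $V$ which satisfies this identity extends uniquely to a homogeneous measure on $V$.

For $1\le i\le s$ let $\partial_i$ be the continuous $k$-linear derivation of $k[[\Gamma_i]]$ with $\partial_i(u)=u$ for $u:=\gamma_1^{p^{s-i}}$ and $\partial_i(\gamma_2)=0$. It multiplies a measure by a homomorphism $\Gamma_i\to\mathbb F_p$ with kernel $\Gamma_{i-1}$. Hence $\partial_i^p=\partial_i$, the kernel of $\partial_i$ is $k[[\Gamma_{i-1}]]$, and $1-\partial_i^{p-1}$ is the restriction to $\Gamma_{i-1}$. The next lemma is a form of Cartier's criterion for logarithmic derivatives.

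\st{Lemma 2.2} \emph{An element $\mu\in k[[\Gamma_i]]$ is of the form $\partial_if/f$ with $f\in k[[\Gamma_i]]^\times$ if and only if it extends to a homogeneous measure and vanishes on $\Gamma_{i-1}\setminus\Gamma_i^p$.}

Proof: The $p$-th power of $\mu$ in the ring $k[[\Gamma_i]]$ is the measure supported on $\Gamma_i^p$ with value $\mu(U)^p$ on $U^p$. So the two conditions together say that $\mu-\partial_i^{p-1}\mu=\mu^p$. By Jacobson's formula $(\partial_i+\mu)^p=\partial_i^p+\partial_i^{p-1}(\mu)+\mu^p$, this means that the operator $\partial_i+\mu$ equals its own $p$-th power. If $\mu=\partial_if/f$ then this operator is conjugate to $\partial_i$, and the condition holds. Conversely, if the condition holds, then $k[[\Gamma_i]]$ is the sum of the eigenspaces of $\partial_i+\mu$ for the eigenvalues in $\mathbb F_p$. Since the ring is local, some eigenvector $y$ is a unit. If $j$ is its eigenvalue then $f:=u^jy^{-1}$ has $\partial_if/f=\mu$.

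A compact open subset $U\subseteq Z$ will be called \emph{small} if $\pr$ is injective on it. Its image in $\oG$ is denoted by $\overline U$.

\st{Proposition 2.3} \emph{i. For $x\in\XX[p]$ there is a unique homogeneous measure $\mu_x$ on $V$ such that $\mu_x(\pr(U))=x(\overline U)$ for all small $U$. The map $x\mapsto\mu_x$ is additive and injective.}

\emph{ii. Suppose that $0\ne x\in\XX[p]$ lies in $p^{i-1}\XX$ for some $i\ge1$. Then $i\le s$, and $\mu_x$ vanishes on $\Gamma_{i-1}\setminus\Gamma_i^p$.}

Proof: i. The $k$-valued measure $\lambda:=Nx=\Psi x$ is supported on $Z$, since $N$ is divisible by $p$ in positive level. It determines $x$ by Lemma 2.1.i. Let $U$ be small. From $\lambda=Nx$ we get $\lambda(U)=x(\overline U)$. From $\lambda=\Psi x$ and Lemma 2.1.i we get $\lambda(U^p)=x(\overline U)^p$. Hence
\begin{equation}
\lambda(U^p)=\lambda(U)^p .
\end{equation}
The set $U^p$ is again small, and $(aU)^{p^n}=U^{p^n}$ for $a\in Z\cap P$. Iterating (2), we see that $\lambda$ is invariant under translation by $Z\cap P$. So it is the pullback of a measure on the lattice $\pr(Z)$. By (2) the latter extends to a homogeneous measure $\mu_x$.

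ii. We first show that every element in the support $\Sigma$ of $\lambda$ is a $p^i$-th power in $G$. Write $x=p^{i-1}y$ with $y\in\XX$. Then $\lambda=\Psi x_0+\Psi x_1$. The first summand is supported on $Z^p$. By (1) we have $x_1=\Psi^{i-1}y_i$, so the second summand is supported on the closed set of $p^i$-th powers. This settles the elements of $\Sigma\setminus Z^p$. Any $z\ne1$ in $\Sigma$ is of the form $z_0^{p^j}$ with $z_0\in Z\setminus Z^p$, and $z_0\in\Sigma$ by (2). The claim follows.

The set $\Sigma$ is nonempty and stable under multiplication by $h^{p^s}\ne1$. So there are two $p^i$-th powers which differ by $h^{p^s}$. By Lemma 2.1.i this forces $h^{p^s}\in P^{p^i}$, that is, $i\le s$.

If $d=1$ then $\Gamma_{i-1}=\Gamma_i^p$ and we are done. Let $d=2$, and suppose that some $v\in\Gamma_{i-1}\setminus\Gamma_i^p$ lies in the support of $\mu_x$. Then $\gamma_1,v$ is a basis of $\Gamma$, and $\kappa(v)\equiv1\bmod p^{n-i+1}$. Let $j\ge0$ be minimal with $v^{p^j}\in\pr(Z)$. By homogeneity $v^{p^j}$ is the image of an element of $\Sigma$, which we may write as $g^{p^i}$. Then $j\ge i$, $\pr(g)=v^{p^{j-i}}$, and $l(g)\le i$. The commutator $[g_1,g]$ has order at most $p^i\le p^s$, so it lies in $P^{q-1}$. Choose $a\in P$ with $a^{q-1}=[g_1,g]^{-1}$. Then $g':=ag$ commutes with $g_1$.

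The element $g'$ lies in $G':=\pr^{-1}\langle v\rangle$. The commutator subgroup of $G'$ is $P^{\kappa(v)-1}$, which has order at most $p^{i-1}$. Since $G$ is generated by $g_1$ and $G'$, the element $g'$ is central modulo this subgroup, and so $l(g')\le i-1$. Therefore $g'^{\,p^{i-1}}\in Z$ and $v^{p^{j-1}}\in\pr(Z)$. This contradicts the choice of $j$.

\head{3. Commutators with a prime element}

We keep the notations of section 2 and put
\[
\Lambda:=\OO[[G]],\qquad\Delta:=\Lambda/\nu\Lambda,\qquad\Pi:=h-1\in\Delta .
\]
The image of $h$ in $\Delta$ is a primitive $p^n$-th root of unity $\zeta$, and $\Delta/\Pi\Delta=k[[\Gamma]]$. For $d=1$ the ring $\Delta$ is the skew power series ring $\OO[\zeta][[t;\sigma,\sigma-1]]$ with $t=g_1-1$ and $\sigma(\zeta)=\zeta^q$.

The subgroup $A:=\pr^{-1}\langle\gamma_2\rangle$ is abelian and normal, with $G/A\cong\Zp$. So Remark 0.1 applies to $G$. Let $J$ be the kernel of $\Lambda\to k[[\Gamma]]$. A power of $J$ lies in $p\Lambda$, so the logarithm series converges on $1+J$ with values in $\Lambda[1/p]$. By (F1) it defines a homomorphism $\log$ from the image of $1+J$ in $K_1(\Lambda)$ to $T(G)[1/p]$. We let $W\subseteq K_1(\Lambda)$ be the preimage of $SK_1(\Delta)$. It maps onto $SK_1(\Delta)$.

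\st{Lemma 3.1} \emph{Every $w\in W$ comes from $1+J$ and satisfies $c\cdot\log w=\log w$. The map $\log$ is injective on $W$.}

Proof: Let $\rho$ be an irreducible representation of $G$ with $\rho(c)\ne1$. We realize it over the ring of integers $\OO'\supseteq\OO$ of a finite extension of $\Qp$. The representation $g\mapsto\rho(g)\pr(g)$ over $\OO'[[\Gamma]]$ kills $\nu$ and extends to a representation of $Q(\Delta)$ over the field of fractions of $\OO'[[\Gamma]]$. So $w$ has determinant one in it.

Modulo the maximal ideal of $\OO'$ the representation $\rho$ is unipotent. Hence the image $\bar w\in k[[\Gamma]]^\times$ of $w$ satisfies $\bar w^{\dim\rho}=1$. As $\dim\rho$ is a power of $p$, we get $\bar w=1$, which is the first assertion. Applying the augmentation of $\OO'[[\Gamma]]$ instead, we get $\det\rho(w)=1$. It follows that $(c-1)\log w$ has trace zero in every irreducible representation, and so it vanishes.

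Now suppose that $\log w=0$. By Remark 0.1.i and the equation $\bar w=1$, the class $w$ is represented by some $a\in P$. The restriction of the above $\rho$ to $P$ is a multiple, say the $e$-fold one, of the sum of $p^s$ conjugates of a faithful character $\eta$. Hence
\[
1=\det\rho(a)=\eta(a)^{e(1+q+\ldots+q^{p^s-1})},
\]
which shows that $a^{\dim\rho}=1$. Let $p^b$ be the order of $[G,G]$. Then $l(g_1)\le b$, so $g_1^{p^b}$ is central, and $A\langle g_1^{p^b}\rangle$ is an abelian subgroup of index $p^b$. Thus $\dim\rho\le p^b$. Since $P$ is cyclic we conclude that $a\in[G,G]$, and so $w=1$.

For $w\in W$ we define $m(w)\in T(\oG)[1/p]$ to be the image of $\frac1p\log w$. By Lemma 3.1 we have $\log w=\frac1p\nu\log w=Nm(w)$, and by definition $\frac1p\Phi(\log w)=\Psi m(w)$. So $m$ is injective, and (F1) says that
\begin{equation}
(N-\Psi)\,m(w)\in T(G).
\end{equation}

\st{Lemma 3.2} \emph{The map $m$ restricts to an isomorphism from the kernel of $W\to SK_1(\Delta)$ onto $T(\oG)$. It induces an injective homomorphism $\overline m:SK_1(\Delta)\to\XX$.}

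Proof: The kernel in question is the image of $1+\nu\Lambda$. Since $\nu$ is central with $\nu^2=p\nu$, and since $p$ is odd, $1+\nu\Lambda$ consists of the elements $\exp(\nu y)$ with $y\in\Lambda$. The value of $m$ on $\exp(\nu y)$ is the image of $y$ in $T(\oG)$. Together with the injectivity of $m$ and with (3), this proves both assertions.

The module $\Delta/\Pi\Delta$ has the free resolution given by right multiplication with $\Pi$ on $\Delta$. So we have a transfer homomorphism
\[
\beta:k[[\Gamma]]^\times=K_1(\Delta/\Pi\Delta)\longrightarrow K_1(\Delta).
\]
Conjugation by $\Pi$ is an automorphism of $\Delta$ which is trivial modulo $\Pi$, since it multiplies $g\in G$ by $(\zeta^{\kappa(g)}-1)/(\zeta-1)$. The resolution therefore shows that
\begin{equation}
\beta(f)=\text{ class of }\ \Pi^{-1}y\,\Pi\,y^{-1}\qquad\text{for any lift $y\in\Delta^\times$ of $f$.}
\end{equation}
In particular $\beta(f)$ becomes trivial in $K_1(Q(\Delta))$, and so it lies in $SK_1(\Delta)$.

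\st{Lemma 3.3} \emph{Let $0\le i\le s$ and $f\in k[[\Gamma_i]]^\times$. Then $p^i\,\overline m(\beta(f))=0$. If $i\ge1$ and $x:=p^{i-1}\overline m(\beta(f))$, then the restriction of $\mu_x$ to $\Gamma_i$ is $\partial_if/f$.}

Proof: For $a\in\Zp^\times$ put $\{a\}:=\sum_{j\ge1}\binom aj(h-1)^{j-1}\in\Zp[P]^\times$. This is the value at $X=h$ of the power series $(X^a-1)/(X-1)$. Hence $g\mapsto\{\kappa(g)\}g$ is multiplicative. It extends to a continuous $\OO$-algebra endomorphism $\alpha$ of $\Lambda$ which satisfies
\begin{equation}
(h-1)\,\alpha(y)=y\,(h-1)\qquad\text{for all }y\in\Lambda .
\end{equation}
On the quotient $\OO[[\Gamma]]$ it induces the twist $\gamma\mapsto\kappa(\gamma)\gamma$, which we also call $\alpha$.

Lift $f$ to $F\in\OO[[\Gamma_i]]^\times$, and lift $F$ to $y\in\Lambda^\times$. By (4) and (5) the class $w\in W$ of $\alpha(y)y^{-1}$ is a lift of $\beta(f)$. For $\gamma=\gamma_1^{ap^{s-i}}\gamma_2^b\in\Gamma_i$ we have $\kappa(\gamma)\equiv1+ap^{n-i}\bmod p^{n-i+1}$, and $n-i\ge1$. Therefore
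\[
\xi:=\log(\alpha(F)/F)\ \in\ p^{n-i}\OO[[\Gamma_i]],\qquad\text{and}\qquad p^{i-n}\xi\equiv\partial_if/f\bmod p\quad\text{if }i\ge1 .
\]

Let $\rho$ be an irreducible representation of $G$. If $\rho$ is nontrivial on $P$ then $\rho(h-1)$ is invertible, and (5) gives $\det\rho(w)=1$. Otherwise $\rho$ is a character of $\Gamma$, and $\log\rho(w)=\rho(\xi)$. Comparing traces, we find that $\log w$ is the class of $p^{-n}(\sum_{a\in P}a)\tilde\xi$ for any lift $\tilde\xi\in\Lambda$ of $\xi$. Let $S:\OO[[\Gamma]]\to T(\oG)$ be the continuous linear map which sends $\gamma$ to the sum of the $[\bar g]$ over all $\bar g\in\oG$ above $\gamma$. Then
\[
m(w)=p^{-n}S(\xi).
\]
So $p^im(w)$ is integral. For $i\ge1$ its reduction modulo $p$ is $x=S(\partial_if/f)$. If $U$ is small then $\overline U$ consists of one-element classes and injects into $\Gamma$, whence $x(\overline U)=(\partial_if/f)(\pr(U))$. Thus $\mu_x$ and $\partial_if/f$ agree on the lattice $\pr(Z)$. By Lemma 2.2 the latter extends to a homogeneous measure, so they agree on all of $\Gamma_i$.

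\st{Theorem 3.4} \emph{The map $\beta$ induces an isomorphism}
\[
k[[\Gamma]]^\times/k[[\Gamma_0]]^\times\ \stackrel{\cong}{\longrightarrow}\ SK_1(\Delta).
\]
\emph{In particular, $SK_1(\Delta)\to K_1(Q(\Delta))$ is the zero map.}

Proof: Let $f\in k[[\Gamma]]^\times$, and let $i$ be minimal with $f\in k[[\Gamma_i]]$. If $i=0$ then $\beta(f)$ is trivial by Lemmas 3.2 and 3.3. If $i\ge1$ then $\partial_if\ne0$, and $\beta(f)$ is nontrivial by Lemma 3.3. So the kernel of $\beta$ is $k[[\Gamma_0]]^\times$.

Since $\overline m$ is injective, it remains to show that $\overline m\circ\beta$ maps onto $\XX$. Let $y\in\XX$ have order $p^i$ with $i\ge1$, and put $x:=p^{i-1}y$. By Prop.\ 2.3.ii and Lemma 2.2 we have $i\le s$, and there is an $f\in k[[\Gamma_i]]^\times$ such that $\mu_x$ restricts to $\partial_if/f$ on $\Gamma_i$. By Lemma 3.3 the elements $x$ and $p^{i-1}\overline m(\beta(f))$ of $\XX[p]$ have the same homogeneous measure. So they are equal, by Prop.\ 2.3.i. This means that $y-\overline m(\beta(f))$ is killed by $p^{i-1}$, and we conclude by induction on $i$.

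\smallskip
\textit{Remark 3.5:} Let $d=1$, so that $\Delta=\OO[\zeta][[t;\sigma,\sigma-1]]$. Section 3 of [SV] asks about the Gersten type maps $G_*(\Delta)^{(j+1)}\to G_*(\Delta)^{(j)}$ between the $K$-groups of the categories of modules of codimension at least $j+1$ and $j$. In degree one and for $j=0$ the image is the kernel of $K_1(\Delta)\to K_1(Q(\Delta))$. By Thm.\ 3.4 it is isomorphic to $k[[t]]^\times/k[[t^{p^s}]]^\times$, where $p^s$ is the order of $\sigma$. It is therefore infinite unless $\Delta$ is commutative.

\head{4. Application to Iwasawa algebras}

The reduction to section 3 leads to twisted group rings, and we treat these first.

\st{Proposition 4.1} \emph{Let $\tG$ be a pro-$p$ Lie group of dimension $1$ or $2$ with open centre, acting continuously on the ring $\OO$, and let $\tL:=\OO[[\tG]]^{\rm tw}$. Then $SK_1(Q(\tL))=0$.}

Proof: Let $G$ be the kernel of the action, $\gG:=\tG/G$, $P$ the finite group of torsion elements in $G$, and $\Gamma:=G/P$. We take $Z_0$ inside $G$. As $[\tG,\tG]$ is finite, $\Gamma$ is central in $\tG/P$. So $\OO[[\tG/P]]^{\rm tw}$ is a crossed product for the Galois extension $\OO[[\Gamma]]/\OO^{\gG}[[\Gamma]]$, and hence an Azumaya algebra. Its centre is a complete local ring with finite residue field. Therefore
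\begin{equation}
\OO[[\tG/P]]^{\rm tw}\ \text{ is a matrix ring over }\ \OO^{\gG}[[\Gamma]].
\end{equation}
We argue by induction on the order of $P$. The case $P=1$ is settled by (6).

Suppose that $P$ is not cyclic. Then it contains a subgroup $Y\cong(\mathbb Z/p)^2$ which is normal in $\tG$ ([Hup] III.7.5, applied to $\tG/Z_0$). Let $\varepsilon$ be a primitive idempotent of $\Qp[Y]$ and $\tG'$ its stabilizer in $\tG$. The group $Y':=\{y\in Y:y\varepsilon=\varepsilon\}$ is nontrivial and normal in $\tG'$. Since $\varepsilon g\varepsilon=0$ for $g\notin\tG'$, the algebra $\varepsilon Q(\tL)\varepsilon$ is a direct factor of $Q(\OO[[\tG'/Y']]^{\rm tw})$. Its $SK_1$ vanishes by induction. Every simple component of $Q(\tL)$ is Morita equivalent to a component of one of these algebras, so this case is done.

Now suppose that $P\ne1$ is cyclic. Then $G$ is as in sections 2 and 3, whose notations we use. With $\tD:=\tL/\nu\tL$ we have
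\[
Q(\tL)=Q(\OO[[\tG/\langle c\rangle]]^{\rm tw})\times Q(\tD),
\]
and the induction hypothesis applies to the first factor. By (6) the order $\tD$ has property (a) of section 1, with $\Pi=h-1$. If $d=2$ we choose a closed normal subgroup of $\tG$ with quotient $\Zp$, and an element $\gamma\in\tG$ which generates this quotient. Then $\tD$ is a skew power series ring in $t=\gamma-1$ over the corresponding ring for the subgroup ([SV] Lemma 1.6). This gives property (b). By Prop.\ 1.2 any class in $SK_1(Q(\tD))$ therefore comes from some $\tilde w\in K_1(\tL)$.

The class $\res(\tilde w)\in K_1(\Lambda)$ lies in $W$ and is fixed by $\gG$. Lemma 3.2 and Thm.\ 3.4 give an exact sequence of $\gG$-modules
\[
0\longrightarrow T(\oG)\longrightarrow W\longrightarrow k[[\Gamma]]^\times/k[[\Gamma_0]]^\times\longrightarrow0 .
\]
The group $\gG$ acts faithfully on $k$, and it acts semilinearly on the $\OO$-module $T(\oG)$. Since $\OO$ contains an element of trace one, $T(\oG)$ is cohomologically trivial. The groups $k[[\Gamma]]^\times$ and $k[[\Gamma_0]]^\times$ have complete filtrations whose graded pieces are $k^\times$ and $k$-vector spaces with semilinear action. So they are cohomologically trivial as well, and hence so is $W$. It follows that $\res(\tilde w)$ is the $\gG$-norm $\res(\ind(w))$ of some $w\in W$. By Remark 0.1.ii we have $\tilde w=\ind(w)$. But $w$ becomes trivial in $K_1(Q(\Delta))$ by Thm.\ 3.4. Hence $\tilde w$ becomes trivial in $K_1(Q(\tD))$.

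From now on $G$ is any profinite group with a finite normal subgroup $H$ such that $G/H\cong\Zp^d$.

\st{Theorem 4.2} \emph{If $d\le2$ then $SK_1(Q(G))=0$.}

Proof: The case $d=0$ is [NM], so let $d\ge1$. We fix a prime $\ell$ and show that the $\ell$-primary part vanishes. Tensor products make $K_1(Q(G))$ a module over the ring of rational representations of $G/Z_0$. For $Z_0\subseteq U\subseteq G$ the permutation representation on $G/U$ acts as $\ind_U^G\circ\res_U^G$. By Solomon's induction theorem ([Isa] Thm.\ 8.10), some integer prime to $\ell$ is an integral combination of such permutation representations with $U/Z_0$ $\ell$-hyperelementary. So we may assume that $G/Z_0$ has a cyclic normal subgroup $C$ of order prime to $\ell$ whose index is a power of $\ell$.

First let $\ell=p$. The preimage of $C$ in $G$ is $C\times Z_0$, and so $G=C\rtimes G_p$ with a pro-$p$ group $G_p$. The ring $\Zp[C]$ is a product of unramified rings $\OO$, which are permuted by $G_p$. Hence $\Lambda(G)$ is a product of matrix rings over the rings $\OO[[\tG]]^{\rm tw}$, where $\tG\subseteq G_p$ is the stabilizer of the factor $\OO$. Prop.\ 4.1 applies.

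Now let $\ell\ne p$. The preimage $A$ of $C$ is abelian, being a central extension of a cyclic group, and $G=A\rtimes G_\ell$ with a finite $\ell$-group $G_\ell$. The group $G_\ell$ acts trivially on $A/(A\cap H)=G/H$, and its order is prime to that of $A$. So its fixed group in $A$ maps onto $G/H$, and we obtain $G\cong H\times\Zp^d$. Thus $Q(G)$ is a product of matrix rings over algebras $Q(\Delta)$ with $\Delta=\OO_B[[t_1,\ldots,t_d]]$. Here $\OO_B$ is the maximal order in a division algebra $B$ over $\Qp$, and the variables are central.

This order has the properties (a) and (b). By Prop.\ 1.2 any class in $SK_1(Q(\Delta))$ is represented by a unit $y\in\Delta^\times$. Its constant term has reduced norm one, so it is trivial in $K_1(B)$ by [NM]. We may therefore assume that the constant term is $1$. The units with constant term $1$ and reduced norm $1$ form a pro-$p$ group. So $SK_1(Q(\Delta))$ is $\ell$-divisible. Since it has finite exponent, its $\ell$-primary part is zero.

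\smallskip
\textit{Remark 4.3:} The theorem also holds for $F\otimes_{\Qp}Q(G)$, where $F$ is any finite abelian extension of $\Qp$. Indeed, choose $m$ with $F\subseteq\Qp(\mu_m)$, and put $H':=\mu_m\rtimes\operatorname{Gal}(\Qp(\mu_m)/F)$. Then $\Qp[H']$ has a matrix ring over $F$ as a direct factor, and we apply the theorem to $G\times H'$.

\smallskip
For a representation $\rho$ of $G$ and $\Theta\in K_1(Q(G))$, let $\Det(\Theta)(\rho)$ be the determinant of $\Theta$ in the representation $g\mapsto\rho(g)\cdot gH$. It lies in the field of fractions $E'$ of $\overline{\mathbb Q}_p\otimes_{\Zp}\Lambda(G/H)$. The assignment $g\mapsto(gH)\cdot(gZ_0)$ defines an isomorphism from $Q(G)\otimes_EE'$ to the split group algebra $E'[G/Z_0]$. So the kernel of $\Det$ is $SK_1(Q(G))$, and Thm.\ 4.2 says that $\Det$ is injective for $d\le2$.

Now let $F$ be a totally real number field. Let $L/F$ be a totally real Galois extension, with group $G$, which contains the cyclotomic $\Zp$-extension of $F$ and is finite over it. Let $S$ be a finite set of places containing the archimedean and the ramified ones. In [RW1] the $S$-ramified Iwasawa module is refined to a class $\mho_S$ in the relative $K$-group of $\Lambda(G)\to Q(G)$, and the $p$-adic Artin $L$-functions are assembled into a function $\mathcal L_S$ of $\rho$. The main conjecture asserts that there is a unique $\Theta\in K_1(Q(G))$ with $\Det(\Theta)=\mathcal L_S$, and that the boundary of this $\Theta$ is $\mho_S$.

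\st{Corollary 4.4} \emph{There is at most one $\Theta\in K_1(Q(G))$ with $\Det(\Theta)=\mathcal L_S$. If the $\mu$-invariant of $L/F$ vanishes then the main conjecture holds in full.}

Proof: The first assertion is the injectivity of $\Det$. If the $\mu$-invariant vanishes then, by the main theorem of [RW3] (see also [Kak]), there is a $\Theta$ with $\Det(\Theta)=\mathcal L_S$ and boundary $\mho_S$.

\head{5. Higher dimensions}

The bound on $d$ in Thm.\ 4.2 cannot be improved. Nontrivial reduced Whitehead groups were first found by Platonov ([Pla]). As in many later examples over valued fields, our nontrivial class is a central root of unity.

Let $d\ge3$, let $P=\langle h\rangle$ be cyclic of order $p^3$, and put $c:=h^{p^2}$. Let $g_1,g_2,g_3$ each generate a copy of $\Zp$. We define
\[
G:=\big((P\times\langle g_2\rangle)\rtimes(\langle g_1\rangle\times\langle g_3\rangle)\big)\times\Zp^{d-3}
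\]
by the relations $[g_1,h]=[g_3,g_2]=c$ and $[g_1,g_2]=[g_3,h]=1$. Then $[G,G]=\langle c\rangle$ and $G/P\cong\Zp^d$.

\st{Proposition 5.1} \emph{For this group $SK_1(Q(G))\ne0$.}

Proof: As before put $\nu:=1+c+\ldots+c^{p-1}$, $\Delta:=\Lambda(G)/\nu\Lambda(G)$, and $\Pi:=h-1$. Then $D:=Q(\Delta)$ is a direct factor of $Q(G)$. If $Z$ is the centre of $G$ then $G/Z\cong(\mathbb Z/p)^4$, and the commutator pairing on this group is nondegenerate. So $D$ is central simple of degree $p^2$ over the field of fractions of $\Lambda(Z)/\nu\Lambda(Z)$. The central element $h^p$ has order $p^2$ and therefore reduced norm one.

Let $\Delta_{(p)}$ be the localization of $\Delta$ at the prime $pR$. Its quotient by the normal element $\Pi$ is the field of fractions of $\mathbb F_p[[G/P]]$. So $D$ is a skew field with discrete valuation ring $\Delta_{(p)}$, and $D^\times$ is generated by $\Pi$ and $\Delta_{(p)}^\times$. The ring $\Delta_{(p)}$ is commutative modulo the ideal $(c-1)\Delta_{(p)}=\Pi^{p^2}\Delta_{(p)}$. For units $y,y'$ of $\Delta_{(p)}$ we thus have $[y,y']\equiv1\bmod\Pi^{p^2}$ and
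\[
[\Pi,y]=1+(\Pi y-y\Pi)\Pi^{-1}y^{-1}\equiv1\bmod\Pi^{p^2-1}.
\]
Hence $[D^\times,D^\times]$ lies in the normal subgroup $1+\Pi^{p^2-1}\Delta_{(p)}$. But $h^p-1$ has valuation $p<p^2-1$. So $h^p$ is nontrivial in $K_1(D)=D^\times/[D^\times,D^\times]$.

\head{References}

\parskip=3pt
\rf{Dra} Draxl P.K.: Skew Fields. London Math.\ Soc.\ Lecture Notes 81. Cambridge Univ.\ Press 1983

\rf{Fo1} Forr\'as B.: On the Wedderburn decomposition of the total ring of quotients of certain Iwasawa algebras II. arXiv:2601.19860 (2026)

\rf{Fo2} Forr\'as B.: Total rings of quotients of higher dimensional Iwasawa algebras. arXiv:2609.29956 (2026)

\rf{FK} Fukaya T., Kato K.: A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory. Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2, 219, 1--85 (2006)

\rf{Hup} Huppert B.: Endliche Gruppen I. Springer 1967

\rf{Isa} Isaacs I.M.: Character Theory of Finite Groups. Academic Press 1976

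\rf{JN} Johnston H., Nickel A.: An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications. arXiv:2010.03186

\rf{Kak} Kakde M.: The main conjecture of Iwasawa theory for totally real fields. Invent.\ Math.\ 193, 539--626 (2013)

\rf{La1} Lau I.: Algebraic contributions to equivariant Iwasawa theory. J.\ Algebra 352, 322--340 (2012)

\rf{La2} Lau I.: When do reduced Whitehead groups of Iwasawa algebras vanish? A reduction step. J.\ Pure Appl.\ Algebra 216, 1184--1193 (2012)

\rf{MCR} McConnell J.C., Robson J.C.: Noncommutative Noetherian Rings. Wiley 1987

\rf{NM} Nakayama T., Matsushima Y.: \"Uber die multiplikative Gruppe einer $p$-adischen Divisionsalgebra. Proc.\ Imp.\ Acad.\ Tokyo 19, 622--628 (1943)

\rf{Oli} Oliver R.: Whitehead Groups of Finite Groups. London Math.\ Soc.\ Lecture Notes 132. Cambridge Univ.\ Press 1988

\rf{Pla} Platonov V.P.: The Tannaka--Artin problem and reduced $K$-theory. Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 40, 227--261 (1976)

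\rf{Qui} Quillen D.: Higher algebraic $K$-theory I. Lecture Notes Math.\ 341, 85--147. Springer 1973

\rf{RW1} Ritter J., Weiss A.: Toward equivariant Iwasawa theory, II. Indag.\ Math.\ 15, 549--572 (2004)

\rf{RW2} Ritter J., Weiss A.: Toward equivariant Iwasawa theory, IV. Homology Homotopy Appl.\ 7, 155--171 (2005)

\rf{RW3} Ritter J., Weiss A.: On the ``main conjecture'' of equivariant Iwasawa theory. J.\ Amer.\ Math.\ Soc.\ 24, 1015--1050 (2011)

\rf{RW4} Ritter J., Weiss A.: On uniqueness in equivariant Iwasawa theory. arXiv:2608.22601 (2026)

\rf{SV} Schneider P., Venjakob O.: On the dimension theory of skew power series rings. arXiv preprint (2004), whose numbering we use. Published as: On the codimension of modules over skew power series rings with applications to Iwasawa algebras. J.\ Pure Appl.\ Algebra 204, 349--367 (2006)

\rf{Sus} Suslin A.A.: $SK_1$ of division algebras and Galois cohomology. Adv.\ Soviet Math.\ 4, 75--99 (1991)

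\rf{Wan} Wang S.: On the commutator group of a simple algebra. Amer.\ J.\ Math.\ 72, 323--334 (1950)

\end{document}
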